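\documentclass[3p,times]{elsarticle}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\begin{frontmatter}
\title{A short proof of the fractal property of the graph homomorphism order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Fiala, Hubi\v{c}ka, Long and Ne\v{s}et\v{r}il proved that each nonempty open interval of the homomorphism order of finite graphs contains all countable partial orders.

We give a short self-contained proof, in which the embedding is one formula made of products and disjoint unions. It needs no gadgets, no rigid graphs and no Sparse Incomparability Lemma.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Graphs in this note are finite, simple and undirected, and have at least one vertex. A \emph{homomorphism} from $G$ to $H$ is a mapping $V_G\to V_H$ which sends adjacent vertices to adjacent vertices. Its existence is denoted by $G\to H$ or by $G\leq H$, and $G<H$ means that $G\to H$ and $H\not\to G$. After identifying graphs which map to each other, the class $\mathscr C$ of all graphs becomes a countable partial order $(\mathscr C,\leq)$, the \emph{homomorphism order}. An \emph{embedding} of a partial order $(P,\preceq)$ into it is a mapping $\Phi:P\to\mathscr C$ such that
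$$p\preceq q\iff \Phi(p)\to\Phi(q).$$

Two classical theorems show how rich this order is.

\begin{thm}[Universality]
\label{thm:univ}
Every countable partial order embeds into $(\mathscr C,\leq)$.
\end{thm}

\begin{thm}[Density]
\label{thm:dense}
If $G_1<G_2$ and the pair $(G_1,G_2)$ is not equivalent to $(K_1,K_2)$, then some graph $H$ satisfies $G_1<H<G_2$.
\end{thm}

The excluded pair is a \emph{gap}: no graph lies strictly between $K_1$ and $K_2$. Our subject is the following common strengthening of the two theorems.

\begin{thm}[Fractal property \cite{FHLN}]
\label{thm:main}
If $G_1<G_2$ and the pair $(G_1,G_2)$ is not equivalent to $(K_1,K_2)$, then every countable partial order, and in particular $(\mathscr C,\leq)$ itself, embeds into the interval
$$[G_1,G_2]_{\mathscr C}=\{H;\ G_1<H<G_2\}.$$
\end{thm}

Theorem~\ref{thm:univ} goes back to Hedrl\'{\i}n~\cite{Hedrlin}, see also~\cite{PT}. Theorem~\ref{thm:dense} is due to Welzl~\cite{Welzl}. Perles and Ne\v{s}et\v{r}il later found a short proof of it using products~\cite{Nesetril,HN}.

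Theorem~\ref{thm:main} was stated by Ne\v{s}et\v{r}il~\cite{Nesetril}, and Fiala, Hubi\v{c}ka, Long and Ne\v{s}et\v{r}il~\cite{FHLN} gave two proofs. Both start from a universal class of oriented graphs and move it into the interval by replacing each arc with a gadget, so both have to control the homomorphisms between the resulting graphs. The first proof combines a rigid gadget with density and the Sparse Incomparability Lemma~\cite{NR}. The second applies the Perles--Ne\v{s}et\v{r}il argument twice to find two incomparable graphs, makes them connected, and joins their cores by long paths to form the gadget. The later results on oriented trees and paths~\cite{HNO,HNOS} also rely on gadgets.

We show that this transfer can be left out altogether. Our observation (Lemma~\ref{lem:free}) is that repeating the Perles--Ne\v{s}et\v{r}il argument gives much more than incomparable graphs: it gives a sequence in which no product of some members maps to a disjoint union of others. Such graphs can take the place of the primes in the representation of countable orders by divisibility from~\cite{FHL} and \cite[Section~2]{FHLN}, and the representation then lands directly in the interval.

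The sequence is built in Section~\ref{sec:free} and the embedding in Section~\ref{sec:fractal}. These two sections prove everything they use, so Theorems~\ref{thm:univ} and~\ref{thm:dense} come out as corollaries.

\section{Construction of a free sequence}
\label{sec:free}

We write $G+H$ for the disjoint union and $G\times H$ for the direct product. The latter has vertex set $V_G\times V_H$, with $(u,x)$ adjacent to $(v,y)$ when $\{u,v\}\in E_G$ and $\{x,y\}\in E_H$. A product maps to each of its factors by projection, and a disjoint union maps to a graph exactly when all its summands do.

\subsection{Two classical lemmas}

The first lemma is a weak form of a theorem of Erd\H{o}s~\cite{Erdos}. For completeness we recall its standard proof by the shift graphs of Erd\H{o}s and Hajnal~\cite{EH}.

\begin{lem}
\label{lem:shift}
For every $n\geq1$ there is a graph $X$ with chromatic number $\chi(X)>n^n$ and with no odd cycle of length at most $n$.
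\end{lem}

\begin{proof}
For $N\geq k$, let $Z_{N,k}$ be the graph on the increasing $k$-tuples from $\{1,\dots,N\}$ in which $(x_1,\dots,x_k)$ is joined to $(x_2,\dots,x_{k+1})$ whenever $x_1<\dots<x_{k+1}$. Given a proper colouring of $Z_{N,k}$ with $k\geq2$, label each increasing $(k-1)$-tuple by the set of colours of its extensions to the right. The colour of $(x_1,\dots,x_k)$ lies in the label of $(x_1,\dots,x_{k-1})$ but not in that of $(x_2,\dots,x_k)$, so $\chi(Z_{N,k-1})\leq 2^{\chi(Z_{N,k})}$. Since $Z_{N,1}=K_N$, the graph $X=Z_{N,2n+1}$ has $\chi(X)>n^n$ for large $N$.

Along a closed walk in $X$ of length at most $n$, follow the middle entry of the initial tuple. Each step moves it one place left or right, and there are too few steps to push it out. It ends where it started, so the length is even.
\end{proof}

The second lemma is the argument of Perles and Ne\v{s}et\v{r}il~\cite{Nesetril,HN}. What matters for us is that one graph $X$ serves all small pairs $A,B$ at once.

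\begin{lem}
\label{lem:step}
Let $n$ and $X$ be as in Lemma~\ref{lem:shift}. Let $A$ and $B$ be graphs with at most $n$ vertices each, such that $B$ has an edge and $A\not\to B$. Then
$$A\times X\not\to B\qquad\text{and}\qquad A\not\to B+X.$$
\end{lem}

\begin{proof}
Suppose that $f:A\times X\to B$ is a homomorphism. Colour each vertex $x$ of $X$ by the mapping $f(\cdot,x):V_A\to V_B$. There are at most $n^n$ colours, so two adjacent vertices $x,y$ get the same colour $g$. For every edge $\{u,v\}$ of $A$, the vertices $g(u)=f(u,x)$ and $g(v)=f(v,y)$ are adjacent. Thus $A\to B$, a contradiction.

Suppose that $A\to B+X$. Each component of $A$ is mapped into $B$ or into $X$. In the latter case its image is bipartite, as it has at most $n$ vertices, so the component can be mapped to an edge of $B$ instead. Again $A\to B$, a contradiction.
\end{proof}

\subsection{The sequence}

\begin{lem}
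\label{lem:free}
Let $G_1$ have an edge and let $G_2\not\to G_1$. Then there are graphs $X_1,X_2,\dots$ such that the graphs
$$A_S=G_2\times\prod_{i\in S}X_i\qquad\text{and}\qquad B_T=G_1+\sum_{i\in T}X_i$$
satisfy $A_S\not\to B_T$ for all disjoint finite sets $S,T$ of positive integers. (Here $A_\emptyset=G_2$ and $B_\emptyset=G_1$.)
\end{lem}

\begin{proof}
Assume that $X_1,\dots,X_{m-1}$ have been chosen so that $A_S\not\to B_T$ for all disjoint $S,T\subseteq\{1,\dots,m-1\}$. For $m=1$ this is the hypothesis. Let $n$ bound the numbers of vertices of these finitely many graphs $A_S$ and $B_T$, and take $X_m$ from Lemma~\ref{lem:shift}. Lemma~\ref{lem:step} gives $A_{S\cup\{m\}}\not\to B_T$ and $A_S\not\to B_{T\cup\{m\}}$ for every such pair $S,T$. This covers all new pairs of disjoint subsets of $\{1,\dots,m\}$.
\end{proof}

\section{The fractal property}
\label{sec:fractal}

As in~\cite{FHL,FHLN}, we enumerate the given partial order and record, for each element, the earlier elements above it and the earlier elements below it. This device has its origin in~\cite{Hedrlin}.

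\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G_1$ has no edge, then $G_1<K_2<G_2$ and we may replace $G_1$ by $K_2$. So Lemma~\ref{lem:free} applies; let $X_i$, $A_S$ and $B_T$ be the graphs it provides.

Let $(P,\preceq)$ be a countable partial order. We may assume that $P$ consists of positive integers, whose usual order is denoted by $\leq$. For $p\in P$ define the finite sets
$$U(p)=\{r\in P;\ r\leq p\text{ and }r\succeq p\},\qquad D(p)=\{r\in P;\ r\leq p\text{ and }r\preceq p\},$$
both of which contain $p$, and put
$$\Phi(p)=G_1+\sum_{r\in D(p)}A_{U(r)}.$$
The graph $A_{U(p)}$ is one of the summands, and each summand $A_{U(r)}$ projects to $X_r$. Hence
\begin{equation}
\label{eq:between}
A_{U(p)}\to\Phi(p)\to B_{D(p)}.
\end{equation}
It remains to check three statements.

\begin{enumerate}
\item \emph{$G_1<\Phi(p)<G_2$.}

We have $G_1\to\Phi(p)\to G_2$, because $G_1$ is a summand and all summands map to $G_2$. By~\eqref{eq:between}, $\Phi(p)\to G_1$ would give $A_{U(p)}\to B_\emptyset$, and $G_2\to\Phi(p)$ would give $A_\emptyset\to B_{D(p)}$. Lemma~\ref{lem:free} excludes both.

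\item \emph{If $\Phi(p)\to\Phi(q)$, then $p\preceq q$.}

By~\eqref{eq:between} we have $A_{U(p)}\to B_{D(q)}$. By Lemma~\ref{lem:free}, the sets $U(p)$ and $D(q)$ have a common element $r$, and so $p\preceq r\preceq q$.

\item \emph{If $p\preceq q$, then $\Phi(p)\to\Phi(q)$.}

It suffices to map $A_{U(r)}$ to $\Phi(q)$ for each $r\in D(p)$. Note that $r\preceq q$. If $r\leq q$, then $r\in D(q)$, so $A_{U(r)}$ is a summand of $\Phi(q)$. If $r>q$, then $U(q)\subseteq U(r)$, so $A_{U(r)}$ projects to the summand $A_{U(q)}$ of $\Phi(q)$.
\end{enumerate}

Thus $\Phi$ embeds $(P,\preceq)$ into $[G_1,G_2]_{\mathscr C}$.
\end{proof}

\section{Concluding remarks}

\noindent
{\bf 1.} The homomorphism order is a distributive lattice with join $+$ and meet $\times$. By Lemma~\ref{lem:free}, no meet of some of the graphs $G_1+(G_2\times X_i)$ lies below a join of others. This is the usual criterion for elements to generate a free distributive lattice, and it explains the title of Section~\ref{sec:free}. Every nonempty interval therefore contains the free distributive lattice on countably many generators as a sublattice.

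\medskip
\noindent
{\bf 2.} The graphs $X_i$ can be chosen knowing only the numbers of vertices of $G_1$ and $G_2$. Once they are fixed, $\Phi(p)$ depends only on the restriction of $\preceq$ to the elements $r\leq p$, so the embedding can be built on-line.

\medskip
\noindent
{\bf 3.} The graphs $\Phi(p)$ are very large, and products do not preserve properties such as planarity. For intervals within sparse classes, the gadget methods of~\cite{FHLN,HNO,HNOS} are not replaced by the present argument.

\begin{thebibliography}{99}

\bibitem{Erdos}
P.~Erd\H{o}s, Graph theory and probability, Canad. J. Math. 11 (1959) 34--38.

\bibitem{EH}
P.~Erd\H{o}s, A.~Hajnal, On chromatic number of infinite graphs, in: Theory of Graphs (Proc. Colloq., Tihany, 1966), Academic Press, 1968, pp.~83--98.

\bibitem{FHL}
J.~Fiala, J.~Hubi\v{c}ka, Y.~Long, Universality of intervals of line graph order, European J. Combin. 41 (2014) 221--231.

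\bibitem{FHLN}
J.~Fiala, J.~Hubi\v{c}ka, Y.~Long, J.~Ne\v{s}et\v{r}il, Fractal property of the graph homomorphism order, European J. Combin. 66 (2017) 101--109, arXiv:1606.07881.

\bibitem{Hedrlin}
Z.~Hedrl\'{\i}n, On universal partly ordered sets and classes, J. Algebra 11 (1969) 503--509.

\bibitem{HN}
P.~Hell, J.~Ne\v{s}et\v{r}il, Graphs and Homomorphisms, Oxford University Press, 2004.

\bibitem{HNO}
J.~Hubi\v{c}ka, J.~Ne\v{s}et\v{r}il, P.~Oviedo, Density and fractal property of the class of oriented trees, arXiv:1903.09808 (2019).

\bibitem{HNOS}
J.~Hubi\v{c}ka, J.~Ne\v{s}et\v{r}il, P.~Oviedo, O.~Serra, On the homomorphism order of oriented paths and trees, arXiv:2201.09365 (2022).

\bibitem{Nesetril}
J.~Ne\v{s}et\v{r}il, The homomorphism structure of classes of graphs, Combin. Probab. Comput. 8 (1999) 177--184.

\bibitem{NR}
J.~Ne\v{s}et\v{r}il, V.~R\"odl, Chromatically optimal rigid graphs, J. Combin. Theory Ser. B 46 (1989) 133--141.

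\bibitem{PT}
A.~Pultr, V.~Trnkov\'a, Combinatorial, Algebraic and Topological Representations of Groups, Semigroups and Categories, North-Holland, 1980.

\bibitem{Welzl}
E.~Welzl, Color-families are dense, Theoret. Comput. Sci. 17 (1982) 29--41.

\end{thebibliography}

\end{document}
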